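\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mv}[1]{\xrightarrow{#1}}
\newcommand{\xx}{\mathtt{x}}
\newcommand{\keep}{\mathtt{keep}}
\newcommand{\drop}{\mathtt{drop}}
\newcommand{\chk}{\mathtt{check}}
\newcommand{\QC}{\mathcal{Q}}

\begin{document}

\title{Computational Complexity of Motion Planning \\ through Gadgets that Share State}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify single-robot motion planning for every finite set of reversible gadgets, in the model where several copies of a gadget may share one state. The gadgets may be nondeterministic, need not consist of tunnels, and may have any number of states and locations. The problem is always in L, P-complete, or PSPACE-complete, and the cases are decidable. The PSPACE-complete case occurs exactly when some corridor of copies can be crossed once but not twice in series. Such a corridor yields a 2-toggle, even in the plane.

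We also show that the trichotomy depends on reversibility, even if an NP-complete case is allowed. We give an explicit gadget with seven one-way tunnels whose shortest solutions have worst-case length $n^{\Theta(\log n)}$. Its motion planning problem is complete for nondeterministic time $n^{O(\log n)}$ and simultaneous polynomial space. This holds both with unlimited sharing and for one fixed gadget without sharing.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A hardness proof for a motion planning problem is usually finished once a few small mechanisms have been built. Demaine, Grosof, Lynch, and Rudoy \cite{DGLR} turned this experience into a classification problem: describe the mechanisms as finite-state \emph{gadgets}, and determine which sets of gadgets make it hard for a robot to reach its goal. One of their models was Schaefer's classification of Boolean constraints \cite{Schaefer}. They solved the problem for gadgets that are reversible, are deterministic, consist of tunnels, and have at most two states.

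Demaine, Hendrickson, and Lynch \cite{DHL} removed the bound on the number of states. Every reversible deterministic tunnel gadget gives a problem that is in NL or PSPACE-complete. Later papers treat doors \cite{Doors}, input/output gadgets \cite{Trains}, the 3-spinner \cite{DHHL}, and other victory conditions \cite{ADDHL}. Chung et al.\ \cite{Gizmos} show that the 2-toggle simulates every reversible gadget. To our knowledge, the published dichotomies for reversible gadgets all assume both determinism and tunnels. Their tests look at the effect of a single traversal. Such a test cannot work for nondeterministic gadgets, where the robot may be able to remove an obstacle for good by taking a detour and coming back.

The gadget problem differs from Schaefer's in one basic respect. A variable may occur in any number of constraints, whereas the state of a gadget is accessible in only one place. Limiting the occurrences of variables is known to change the classification of constraints \cite{Feder}. Reuse is also natural in motion planning: one switch often controls many doors, and duplicating tunnels is a standard step in reductions \cite{Trains}. In this paper we allow states to be reused, and we classify all reversible gadgets in the resulting model.

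\subsection{Gadget model}

Following \cite{DGLR}, a \emph{gadget} $G$ has a finite set $Q$ of \emph{states}, a finite set $\Lambda$ of \emph{locations}, and a \emph{state space}, which is a directed graph on $Q\times\Lambda$. An edge from $(q,a)$ to $(q',b)$ lets a robot at $a$ move to $b$ when the state is $q$, leaving the state $q'$. The gadget is \emph{reversible} if the reverse of every edge is an edge.

A \emph{linked system} consists of copies of gadgets, partitioned into \emph{groups}. The copies in a group have the same type and a single common state, whose initial value is part of the input. Locations are joined by connections and branching hallways, through which the robot moves freely. A maximal set of joined locations is a \emph{node}. \emph{Linked motion planning} asks whether the robot can get from a start node $s$ to a goal node $t$. A system is \emph{planar} if its copies and connections are drawn without crossings.

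The \emph{ordinary} model of \cite{DGLR} is the case where each group has one copy. A group of $k$ copies of $G$ is itself an ordinary gadget with $k|\Lambda|$ locations, which we denote by $G^{(k)}$. For instance, a \emph{1-toggle} is a one-way tunnel that reverses whenever it is crossed, and a group of two 1-toggles is a \emph{2-toggle}.

A finite set of gadgets can be treated as one gadget, by taking the disjoint union of the state spaces. We therefore state everything for a single gadget $G$.

\subsection{Our results}

A \emph{corridor} is a series of copies from one group. We call $G$ \emph{repeatable} if, whenever the robot can cross a corridor, it can also cross two copies of that corridor in series. It may walk back and forth as much as it likes. We call $G$ \emph{static} if the moves it permits do not depend on earlier moves. Section~\ref{sec:basics} gives the exact definitions.

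\begin{theorem}
\label{thm:main}
Let $G$ be any reversible gadget. Exactly one of the following cases applies, and it is decidable which.
\begin{enumerate}
\item $G$ is static. Linked motion planning with $G$ is in L.
\item $G$ is repeatable but not static. Linked motion planning with $G$ is P-complete.
\item $G$ is not repeatable. Linked copies of $G$ simulate a 2-toggle, and linked motion planning with $G$ is PSPACE-complete, even for planar systems. Ordinary motion planning with $G^{(k)}$ is PSPACE-complete for every $k\ge 2(2|Q|)^{2|Q|}$.
\end{enumerate}
\end{theorem}

So the 2-toggle, the gadget at the center of \cite{DGLR}, accounts for all intractability among linked reversible gadgets. The upper bounds apply to the ordinary model as they stand. The lower bounds need sharing, and we do not classify reversible gadgets when all sharing is forbidden. Indeed the 1-toggle falls under case~3, although it is in NL in the ordinary model \cite{DGLR}.

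For irreversible gadgets, one might expect the same picture with an NP-complete case added. If one-way edges are available, there is indeed a dichotomy between NL and NP-hard (Theorem~\ref{thm:diodes}). Above NP the expectation fails. Let $\QC$ be the class of languages accepted by a nondeterministic machine that runs in time $n^{O(\log n)}$ and polynomial space simultaneously.

\begin{theorem}
\label{thm:auditor}
There is a deterministic gadget $Z$ with seven one-way tunnels such that linked motion planning with $Z$ is $\QC$-complete under polynomial-time reductions. Among solvable systems with at most $n$ copies, the maximum length of a shortest solution is $n^{\Theta(\log n)}$. Both statements also hold for ordinary motion planning with $Z^{(k)}$, for every sufficiently large constant $k$.
\end{theorem}

A $\QC$-complete problem is neither in NP nor PSPACE-hard, unless unsatisfiability of formulas of size $r$ can be certified in nondeterministic time $2^{O(\sqrt r)}$. For the first assertion, pad the formula to length $2^{\sqrt r}$, which puts exhaustive search in $\QC$. The second is immediate.

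Section~\ref{sec:toggle} builds the 2-toggle, and Section~\ref{sec:easy} gives the polynomial-time algorithm. Section~\ref{sec:auditor} proves Theorem~\ref{thm:auditor}. Section~\ref{sec:general} completes the classifications.

\section{Gadget Basics}
\label{sec:basics}

A \emph{move} is an ordered pair $c=(a,b)$ of locations, and its inverse is $c^{-1}=(b,a)$. We write $q\mv{c}q'$ if the state space has a path, possibly empty, from $(q,a)$ to $(q',b)$. The robot can follow such a path in any system, because it can re-enter a copy where it has just left. A word $c_1\cdots c_m$ is \emph{legal from $q$} if $q\mv{c_1}\cdots\mv{c_m}q'$ for some choice of states. Let $B_q$ be the set of moves legal from $q$.

We view a system as a directed graph on its nodes. For each copy and each move $(a,b)$, there is an \emph{arc} from the node of $a$ to the node of $b$. The arc has label $(a,b)$ and belongs to the group of the copy. A \emph{run} is a walk together with a legal choice of state change at each arc. If $G$ is reversible, then $q\mv{c}q'$ implies $q'\mv{c^{-1}}q$. The robot can then \emph{rewind} any run, restoring the states of all groups.

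\subsection{Corridors}

Let $w=(a_1,b_1)\cdots(a_m,b_m)$ be a word of moves. The \emph{corridor} $C(w)$ has positions $0,\dots,m$ and $m$ copies in one group. Copy $i$ is attached to position $i-1$ by $a_i$ and to position $i$ by $b_i$. Its other locations are dead ends. If $a_i=b_i$, a branching hallway makes both attachments, and walking straight through it counts as the move $(a_i,b_i)$ along the empty path.

Between consecutive visits to positions, the robot uses a single copy $i$. It therefore makes one of four moves: $(a_i,b_i)$, $(b_i,a_i)$, $(a_i,a_i)$, or $(b_i,b_i)$. These are the \emph{steps} of the corridor. They define its \emph{configuration graph}, whose vertices are (position, state) pairs. This graph is undirected when $G$ is reversible. We say that $w$ is \emph{passable from $q$} if some vertex at position $m$ is reachable from $(0,q)$. Legal words are passable, and prefixes of passable words are passable.

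\begin{definition}
A gadget is \emph{static} if, for every state $q$, the set of words legal from $q$ is $B_q^*$. It is \emph{repeatable} if, for every $q$ and every $w$ passable from $q$, the word $ww$ is passable from $q$.
\end{definition}

Static gadgets are repeatable. Each letter of a passable word $w$ occurs in a legal word, so $ww\in B_q^*$. Here are three reversible gadgets that are not static.
\begin{enumerate}
\item \textbf{1-toggle.} The corridor with one copy shows that it is not repeatable.
\item \textbf{Button and door.} The robot may change the state at a button, and a two-way door is open in one of the two states. This gadget is repeatable, since the robot can open the door at its first opportunity and leave it open.
\item \textbf{Button and two doors.} The button selects which one of two doors is open. The corridor ``first door, button, second door'' is passable. Its double is not, because there the two doors are adjacent.
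\end{enumerate}

\begin{lemma}
\label{lem:decide}
Repeatability of a reversible gadget can be decided in polynomial space. If it fails, then it fails for a word of length at most $(2|Q|)^{2|Q|}$.
\end{lemma}

\begin{proof}
We use the usual crossing tables for two-way automata \cite{Shepherdson}. The \emph{type} of $w$ is the partition of $\{\text{left end},\text{right end}\}\times Q$ given by connectivity in the configuration graph of $C(w)$. The type of $uv$ is computable in polynomial time from the types of $u$ and $v$. In particular, the type of $w$ determines whether $w$ and $ww$ are passable from $q$. The prefixes of a shortest counterexample thus have distinct types, and there are at most $(2|Q|)^{2|Q|}$ types. To find a counterexample, guess it letter by letter, storing only its type, and apply Savitch's theorem \cite{Savitch}.
\end{proof}

\begin{lemma}
\label{lem:opening}
A reversible gadget fails to be static if and only if there are a state $q$ and moves $u,c$ such that $uc$ is legal from $q$ but $c$ is not.
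\end{lemma}

\begin{proof}
Such $q,u,c$ contradict the definition of static. If there are none, then $q\mv{u}q'$ implies $B_{q'}\subseteq B_q$, and reversibility gives $B_{q'}=B_q$. The words legal from $q$ are then exactly those in $B_q^*$.
\end{proof}

\subsection{PSPACE Membership}

\begin{lemma}
\label{lem:pspace}
Linked motion planning is in PSPACE for every gadget.
\end{lemma}

\begin{proof}
As in \cite{DGLR}, guess a run while storing only the current node and the state of each group, and apply Savitch's theorem.
\end{proof}

\section{Non-repeatable gadgets simulate the 2-toggle}
\label{sec:toggle}

Here a construction \emph{simulates} a gadget if it permits the same sequences of traversals. This is the notion used in \cite{Gizmos}, and it preserves solvability. We reduce from the following result.

\begin{theorem}[\cite{DGLR}]
\label{thm:dglr}
Ordinary motion planning with 2-toggles is PSPACE-complete, even for planar systems of antiparallel 2-toggles.
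\end{theorem}

A corridor that cannot be crossed twice blocks the robot at one of its ends. The construction uses two such corridors, facing each other, so that exactly one end is blocked at any time.

\begin{lemma}
\label{lem:toggle}
Let $G$ be reversible. Suppose that $w$ is passable from $q$ and $ww$ is not. Then two groups of $2|w|$ copies of $G$ simulate an antiparallel 2-toggle, by a planar construction.
\end{lemma}

\begin{proof}
Let $m=|w|$. Fix a run $\pi$ through $C(w)$ from $(0,q)$ to some $(m,r)$. Let $\mathcal K$ be the component of $(0,q)$ in the configuration graph of $C(ww)$. It contains $(m,r)$ and has no vertex at position $2m$.

Take group~1 in state $q$ and group~2 in state $r$. A \emph{tunnel} consists of two corridors $C(w)$, one from each group, joined at their positions $m$. We call this joint the \emph{middle}, and we call position $0$ of the corridor from group $i$ \emph{end~$i$}. The construction consists of two tunnels using the same two groups. Each tunnel is a path of copies, so we can draw them side by side with opposite orientations.

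The robot can cross either tunnel from end~1 to end~2, by performing $\pi$ in group~1 and then the reverse of $\pi$ in group~2. This exchanges the two states. By symmetry it can then cross either tunnel in the other direction. So every traversal sequence of the 2-toggle is possible.

For the converse, let $p_1,p_2$ denote the current states. We claim that whenever the robot is outside the construction, there is an \emph{entry side} $i$ such that
\[
(0,p_i)\in\mathcal K \qquad\text{and}\qquad (m,p_{3-i})\in\mathcal K .
\]
Initially the entry side is $1$.

Suppose the robot enters a tunnel at end $3-i$. When it is at position $j$ of that corridor, we have $(m+j,p_{3-i})\in\mathcal K$, because its steps are also steps in the second half of $C(ww)$. Hence it cannot reach the middle. When it leaves, the claim holds with the same entry side.

Suppose instead that it enters at end $i$. While it stays in this tunnel, the following is maintained: if it is at position $j$ in the corridor of group $h$, then $(j,p_h)\in\mathcal K$ and $(m,p_{3-h})\in\mathcal K$. At the middle, this condition is the same for both values of $h$. So when the robot leaves at end $h$, the claim holds with entry side $h$.

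Thus every crossing starts at the entry side and switches the entry side, and no other visit switches it. This is the behavior of a 2-toggle.
\end{proof}

The 2-toggle in turn simulates every finite reversible gadget \cite[Theorem~5.10]{Gizmos}. So, with sharing, every non-repeatable reversible gadget simulates every reversible gadget.

\section{Repeatable motion planning is in P}
\label{sec:easy}

Throughout this section, $G$ is reversible and repeatable. Repeatability concerns one group on a path. To use it in a system, we treat the robot's own history as the path. One group can walk back and forth along that history while all the others exactly rewind and replay what they did.

\begin{lemma}
\label{lem:replay}
Let $\rho$ be a run ending at a node $v$, and let $e$ be an arc leaving $v$ with group $h$ and label $c$. Suppose that $\rho$ contains some arc with group $h$ and label $c$. Then $\rho$ extends to a run that ends at the head of $e$, with every group other than $h$ in the same state as at the end of $\rho$.
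\end{lemma}

\begin{proof}
Let $f$ be such an arc of $\rho$. Let $\sigma$ be the final part of $\rho$ that begins with $f$, and let $p$ be the state of $h$ at the start of $\sigma$. The labels of the $h$-arcs in $\sigma$ form a word $w$ that begins with $c$ and is legal from $p$. By repeatability $ww$ is passable from $p$, and so is its prefix $wc$. Let $m=|w|$. Fix a path in the configuration graph of $C(wc)$ that starts at $(0,p)$ and stops on first reaching position $m+1$.

Let $f_1,\dots,f_m$ be the $h$-arcs of $\sigma$, and put $f_{m+1}=e$. For $1\le i\le m$, let \emph{stretch $i$} be the part of $\sigma$ from the head of $f_i$ to the tail of $f_{i+1}$. Let stretch $0$ be the starting point of $\sigma$. Stretches contain no $h$-arcs.

The robot first rewinds $\sigma$, and then imitates the fixed path. It represents the vertex $(i,p')$ by being at some point of stretch $i$, with $h$ in state $p'$ and all other groups in the states they had at that point of $\sigma$. By replaying or rewinding, it can go to either end of the stretch without touching $h$.

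To imitate a step in copy $i$ of the corridor, the robot goes to the appropriate end of $f_i$ and makes the same move, with the same state change, in the copy containing $f_i$. The other groups have the same states at both ends of an $h$-arc of $\sigma$, so the representation is maintained. The last step crosses $e$, with the other groups in their states from the end of $\sigma$.
\end{proof}

\begin{theorem}
\label{thm:algorithm}
Linked motion planning with $G$ is in P.
\end{theorem}

\begin{proof}
Assume $s\ne t$, and let $q_g$ be the initial state of group $g$. We maintain a set $A_g$ of moves for each group, initially empty. An arc of group $g$ is \emph{open} if its label is in $A_g$. Let $H_g$ be the graph on (node, state) pairs with these edges:
\begin{itemize}
\item $(u,q)\to(v,q')$, for each arc $u\to v$ of group $g$ with label $c$ and each $q\mv{c}q'$;
\item $(u,q)\to(v,q)$, for each open arc $u\to v$ of another group and each $q$.
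\end{itemize}
Whenever an edge of the first kind is reachable from $(s,q_g)$ in $H_g$, we add its label to $A_g$. When no set can grow, we accept if a vertex at node $t$ is reachable from $(s,q_g)$ in some $H_g$. Each set grows at most $|\Lambda|^2$ times, so the running time is polynomial.

For soundness, we maintain a run $\rho$ that starts and ends in the initial configuration and, for every $g$, uses every label of $A_g$ on a $g$-arc. At first $\rho$ is empty. After performing $\rho$, the robot can follow any path of $H_g$ from $(s,q_g)$. It takes edges of the first kind directly. It takes edges of the second kind by Lemma~\ref{lem:replay}, which preserves the state of $g$. So every node that the algorithm reaches is truly reachable. When a label is added to $A_g$, we append to $\rho$ a run that uses it, and then rewind that run.

For completeness, take a run from $s$ to $t$, and consider the final sets. Suppose that all arcs before some arc $e$ of the run are open, and let $g$ be the group of $e$. Recording only the node and the state of $g$ turns the run up to and including $e$ into a path in $H_g$. So $e$ is open too. By induction all arcs of the run are open, and the algorithm accepts.
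\end{proof}

\begin{lemma}
\label{lem:phard}
If $G$ is not static, then linked motion planning with $G$ is P-hard.
\end{lemma}

\begin{proof}
We give a logarithmic-space reduction from the monotone circuit value problem \cite{Goldschlager}. Take $q,u,c$ from Lemma~\ref{lem:opening}, and write $c=(a,b)$. Each wire gets a group in state $q$, consisting of a \emph{key} $C(uc)$ and a \emph{door} $C(c)$. Each gate and each input gets a node, and the true inputs are identified with $s$. The key of a wire hangs as a dead end from the node of its source. An OR gate is joined to $s$ by the doors of its two input wires in parallel, and an AND gate by these doors in series. Each door has its position $0$ on the side of $s$. The goal is the output gate.

If the source of a wire is joined to $s$ by open doors of earlier wires, then the algorithm of Theorem~\ref{thm:algorithm} walks through the wire's key and opens its door. By induction, every true gate is reachable.

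Conversely, consider the first time the robot reaches a false gate. It must have crossed the door of a false wire entering that gate, from the side of $s$, without having visited the key of that wire or the far side of that door. Until then it has entered and left this group only through location $a$ of the door. So the state space has a path from $(q,a)$ to location $b$. This contradicts the fact that $c$ is not legal from $q$.
\end{proof}

\section{Auditor motion planning is complete for $\QC$}
\label{sec:auditor}

The \emph{auditor} $Z$ has seven one-way tunnels:
\[
\xx,\quad \keep,\quad \drop,\quad \#_1,\quad \#_2,\quad \#_3,\quad \chk .
\]
All except $\chk$ are always open. We describe $Z$ in terms of the word of tunnels traversed so far.

The \emph{separators} $\#_i$ cut this word into \emph{pieces}. The \emph{value} of a piece is the parity of the number of its letters $\keep$ for which the maximal block of $\xx$'s immediately before that letter has length other than one. Separators are expected in the order $\#_1,\#_2,\#_3,\#_1,\dots$. Three successive pieces ended by $\#_1,\#_2,\#_3$ form a \emph{period}.
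\begin{itemize}
\item An unexpected separator makes the auditor \emph{free}.
\item A period whose three values are not all equal makes it free.
\item A period with values $111$ raises the \emph{alarm}.
\item The tunnel $\chk$ is open if the auditor is free or the alarm has never been raised. Traversing it makes the auditor free.
\end{itemize}
A free auditor stays free. These rules need only finite memory, so they define a deterministic gadget. We take its states to be those reachable from the empty word.

We prove Theorem~\ref{thm:auditor} in three steps.
\begin{enumerate}
\item Every solvable system has a solution of length $n^{O(\log n)}$. Lemma~\ref{lem:short}.
\item With $2^{O(\ell)}$ auditors we can detect any set of errors in $2^{\ell^2}$ rounds. Lemmas~\ref{lem:tests} and~\ref{lem:schedule}.
\item This detection lets us simulate a long computation. Lemma~\ref{lem:reduction}.
\end{enumerate}

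\subsection{Solutions have quasi-polynomial length}

To raise a new alarm, a change to a solution must affect three consecutive pieces. The following lemma finds many places where changes avoid doing so.

\begin{lemma}
\label{lem:cantor}
Let $D=8n+2$, and let $f_1,\dots,f_n$ be nondecreasing integer-valued functions on an ordered set of $D^h$ points. There is a set of $2^h$ points on which no $f_i$ takes three consecutive integer values.
\end{lemma}

\begin{proof}
We use induction on $h$, the case $h=0$ being trivial. Split the points into $D$ equal intervals. Call a pair of intervals \emph{bad} if some $f_i$ takes values $v,v+1,v+2$ at three points, of which two lie in one interval and one lies in the other.

Suppose the two points lie in the earlier interval. At the first point of the later interval, $f_i$ is then $v+1$ or $v+2$. So $i$ and the later interval leave two choices for $v$. At most one interval contains both of the values $v$ and $v+1$. This gives at most $2nD$ bad pairs, and the symmetric case gives at most $2nD$ more. Since $4nD<\binom D2$, some pair is not bad. Apply the induction hypothesis in both of its intervals, and take the union.
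\end{proof}

\begin{lemma}
\label{lem:short}
A solvable linked system with $n$ copies of $Z$ has a solution with $n^{O(\log n)}$ traversals.
\end{lemma}

\begin{proof}
Put $h=\lceil\log_2(3n+1)\rceil$ and $N=4n+(12n+1)(8n+2)^h$. There are at most $14n$ nodes, so a solution with at least $14nN$ traversals contains $N$ nonoverlapping nonempty closed subwalks. Call them \emph{loops}. Deleting any nonempty set of loops leaves a shorter walk from $s$ to $t$. We find a set for which this walk is still legal.

For each group, consider a word leading to its initial state, followed by the letters of that group in the solution. Each loop occupies a factor of this word, and we ignore loops whose factor is empty. Only the first $\chk$ can be blocked. A group with no $\chk$ imposes no condition. For each other group, we \emph{protect} at most four letters and declare some pairs of loops to \emph{conflict}, according to three cases.

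\medskip\noindent\emph{Case 1: an unexpected separator frees the auditor before the first $\chk$.}
Protect this separator and the previous one, if any. Provided that they survive, the auditor is still free before any $\chk$.

\medskip\noindent\emph{Case 2: a period with unequal values frees the auditor before the first $\chk$.}
Protect the at most four separators that delimit its pieces. It then suffices to preserve the three values, so we consider only loops inside these pieces.

Call a letter \emph{significant} if it is not $\xx$, or if it is one of the first two letters of its maximal block of $\xx$'s. A loop $\lambda$ containing a significant letter conflicts with every loop $\mu$ such that only $\xx$'s lie between them. For a given $\mu$, there are at most three such $\lambda$ on each side. Indeed, $\lambda$ must contain the nearest letter other than $\xx$ on that side, or one of the first two letters of the adjacent block of $\xx$'s.

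Consider a conflict-free family of loops. If one of two successive loops of the family contains a significant letter, then some letter other than $\xx$ lies between them. Cut the piece just after that letter. The value of the piece is the sum of the values of the resulting segments, both before and after any deletions from the family. Each segment contains either a single loop, or only loops without significant letters. Deleting loops of the latter kind changes no value. So each loop has a vector in $\mathbb F_2^3$, and deleting a subfamily changes the three values by the sum of its vectors.

\medskip\noindent\emph{Case 3: the auditor is not free before the first $\chk$.}
All periods before that $\chk$ have values $000$. Protect the $\chk$, and consider only the part of the word before it. It suffices to avoid creating a period with values $111$.

Call a loop \emph{long} if it contains a separator, and \emph{short} otherwise. A long loop $\lambda$ conflicts with every loop $\mu$ such that fewer than two separators lie between them. For a given $\mu$, there are at most two such $\lambda$ on each side.

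Delete a conflict-free family. In a new period with values $111$, all three pieces must have been altered, since an unaltered piece followed by a later $\#_3$ has value $0$. Deleting a long loop produces a merged piece whose neighbors are unaltered. So the three pieces must come from three consecutive old pieces, each containing a deleted short loop. Let $f$ map each short loop to the index of its piece, and extend $f$ to a nondecreasing function on all loops. It suffices that $f$ does not take three consecutive values on the deleted loops.

\medskip
Now discard the at most $4n$ loops that contain protected letters. The conflict graph on the remaining loops has average degree at most $12n$. By Tur\'an's theorem, there is a conflict-free family of $(8n+2)^h$ loops. Lemma~\ref{lem:cantor}, applied to the functions from Case~3, selects at least $3n+1$ of them. Concatenating the vectors from Case~2 gives each selected loop a vector with at most $3n$ coordinates over $\mathbb F_2$. Some nonempty subset sums to zero. Deleting this subset satisfies the conditions of every group.
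\end{proof}

\subsection{Few auditors detect every error}

Fix $\ell\ge1$ and $K=2^\ell$. A \emph{time} is an integer $0\le\tau<K^\ell=2^{\ell^2}$, with base-$K$ digits $\tau_1\cdots\tau_\ell$, most significant first. For a string $\beta$ of $i$ digits, a set $S\subseteq\{i+1,\dots,\ell\}$, and an integer $v$, define
\[
X(\beta,S,v)=\Bigl\{\tau:\ \tau_1\cdots\tau_i=\beta,\ \sum_{r\in S}\tau_r=v\Bigr\}.
\]
Let $y$ assign an element $y_\tau\in\mathbb F_2$ to each time, and write $y(X)=\sum_{\tau\in X}y_\tau$. We use two kinds of \emph{tests}, in both of which $0\le v<\ell K$.
\begin{itemize}
\item The \emph{parity test} $(S,v)$, for $S\subseteq\{1,\dots,\ell\}$, fails if $y(X(\varepsilon,S,v))=1$.
\item The \emph{triple test} $(i,S,p,v)$ has $0\le i<\ell$, a set $S\subseteq\{i+2,\dots,\ell\}$, and a digit $p$. For each $\beta$ of length $i$, it evaluates $y$ on the three sets
\[
\bigcup_{p'<p}X(\beta p',S,v),\qquad X(\beta p,S,v),\qquad \bigcup_{p'>p}X(\beta p',S,v+p-p').
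\]
It fails if the three values are equal for every $\beta$ and are $111$ for some $\beta$.
\end{itemize}
There are $2^{O(\ell)}$ tests in total.

\begin{lemma}
\label{lem:tests}
No test fails if and only if $y=0$.
\end{lemma}

\begin{proof}
If $y=0$, no test fails. Conversely, suppose that no test fails. We show by induction on $i$ that $y(X(\beta,S,v))=0$ for all $\beta$ of length $i$ and all $S,v$. The parity tests give the case $i=0$. The case $i=\ell$, with $S=\emptyset$ and $v=0$, says that $y=0$.

Assume the statement for $i$. Fix $S\subseteq\{i+2,\dots,\ell\}$, and put $z_\beta(p,v)=y(X(\beta p,S,v))$ for $\beta$ of length $i$. The induction hypothesis for $S$ and for $S\cup\{i+1\}$ gives
\begin{equation}
\label{eq:sums}
\sum_{p'}z_\beta(p',v)=0
\qquad\text{and}\qquad
\sum_{p'}z_\beta(p',u-p')=0
\end{equation}
for all $\beta$ and all integers $v,u$.

Suppose that some $z_\beta(p,v)$ is $1$. Among all such entries, over all $\beta$, choose $(p,v)$ to maximize $2v+p$. Now let $\beta$ be arbitrary. By maximality, $z_\beta(p',v)=0$ for $p'>p$. The first equation in \eqref{eq:sums} then shows that the first two values of the triple test $(i,S,p,v)$ agree at $\beta$. For $p'<p$ we have $2(v+p-p')+p'>2v+p$, so $z_\beta(p',v+p-p')=0$. The second equation, with $u=v+p$, shows that the last two values agree. For some $\beta$ the middle value is $1$. So this test fails, a contradiction.
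\end{proof}

\begin{lemma}
\label{lem:schedule}
For each test and each $1\le L\le K^\ell$, there are words $\omega,\sigma(0),\dots,\sigma(L-1),\omega'$ with the following property. Let $n_0,\dots,n_{L-1}$ be nonnegative integers, and let $y_\tau=1$ exactly when $\tau<L$ and $n_\tau\ne1$. Then
\[
\omega\ \xx^{n_0}\sigma(0)\ \cdots\ \xx^{n_{L-1}}\sigma(L-1)\ \omega'\ \chk
\]
is legal for a fresh auditor if and only if the test does not fail on $y$. Each of the words has length at most five and is computable from the test, $L$, and its index in time polynomial in $\ell$.
\end{lemma}

\begin{proof}
The word $\sigma(\tau)$ begins with $\keep$ if $\tau$ belongs to one of the sets used by the test, and with $\drop$ otherwise.

For a parity test, nothing more is added to $\sigma(\tau)$, the word $\omega$ is empty, and $\omega'=\#_1\,\keep\,\#_2\,\keep\,\#_3$. The single period has values $111$ if the test fails and $011$ otherwise.

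For a triple test, consider each $\beta$ of length $i$ that is a prefix of some time below $L$. Place $\#_1$ just before the times with prefix $\beta p$, place $\#_2$ just after them, and place $\#_3$ after the last time with prefix $\beta$. Separators that fall before time $0$ form $\omega$, and those that fall after time $L-1$ form $\omega'$. Each other separator is appended, in order, to the word $\sigma(\tau)$ of the preceding time. The period for $\beta$ then has exactly the three values in the test. The omitted $\beta$ have values $000$.
\end{proof}

\subsection{Auditors simulate a long computation}

\begin{lemma}
\label{lem:reduction}
Linked motion planning with $Z$ is $\QC$-hard, even when the group size is bounded by an absolute constant.
\end{lemma}

\begin{proof}
Take a machine witnessing membership in $\QC$, and an input of length $n$. Choose $\ell=O(\log n)$ so that the machine halts within $2^m$ steps, where $m=\ell^2$. We let halting configurations repeat, and we let one bit of each configuration indicate acceptance.

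We describe a directed graph whose edges are labeled by a group and a tunnel. Each edge is realized by one copy of $Z$ with only that tunnel attached. An unlabeled edge uses the tunnel $\xx$ of a new group. All auditors start fresh. The graph has levels $0,\dots,m$.

\medskip\noindent\emph{Counters and wires.}
A \emph{counter} consists of one group for each test. To \emph{mark} it is to traverse $\xx$ in each of its groups. A \emph{wire} is a counter used to carry a bit. Writing $1$ marks it, and writing $0$ does nothing. To read it, the robot chooses between two branches: the branch for $0$ marks it, and the branch for $1$ does nothing. One write and one read produce exactly one mark if and only if the value read is the value written.

A gate with boundedly many inputs and outputs becomes a subgraph that reads the input wires, writes the appropriate outputs in each branch, and merges the branches. A circuit becomes a sequence of these subgraphs. We use gates for fan-out and for discarding bits, so that each wire has one writer and one reader.

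\medskip\noindent\emph{Procedures.}
As in Savitch's construction \cite{Savitch}, we halve the computation recursively. Procedure $P_j$ takes an \emph{address} $0\le\alpha<2^j$ and a configuration, and outputs the configuration $2^{m-j}$ steps later. There is one subgraph for each $j$. Procedure $P_m$ is a circuit for one step of the machine, with the nondeterministic choice left to the robot.

For $j<m$, procedure $P_j$ has three blocks. Block $E_j$ leads from the entrance of $P_j$ to the entrance of $P_{j+1}$. Block $M_j$ leads from the exit of $P_{j+1}$ back to its entrance. Block $F_j$ leads from the exit of $P_{j+1}$ to the exit of $P_j$. A call of $P_j$ therefore has the form
\[
E_j\ P_{j+1}\ (M_j\ P_{j+1})^*\ F_j ,
\]
and we intend $M_j$ to be used exactly once. The counters of \emph{level $j$} are the input, output, and internal wires of $P_j$, together with, for $j<m$, a \emph{control counter} that is marked by $M_j$. The blocks act as follows.
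\begin{itemize}
\item $E_j$ stores $\alpha$ on internal wires for $M_j$ and $F_j$. It writes the address $2\alpha$ and its input configuration to the inputs of $P_{j+1}$.
\item $M_j$ copies the output of $P_{j+1}$ to internal wires. It then \emph{settles} round $2\alpha$ of level $j+1$. Finally it writes the address $2\alpha+1$ and the copied configuration to the inputs of $P_{j+1}$.
\item $F_j$ copies the output of $P_{j+1}$ to the output of $P_j$. It then settles round $2\alpha+1$ of level $j+1$.
\end{itemize}
To settle round $\tau$ of level $j+1$, a circuit on level-$j$ wires computes, for every test, the word $\sigma(\tau)$ of Lemma~\ref{lem:schedule} with $L=2^{j+1}$. For each test, the robot then reads the constantly many bits encoding this word. The branch it takes applies the word to that test's group in every counter of level $j+1$. These bits are read once per test, so the number of level-$j$ wires does not depend on the number of counters at level $j+1$.

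The main program first applies the opening word $\omega$ to every group of every counter. It writes address $0$ and the initial configuration, and calls $P_0$. It reads the output and continues only if the acceptance bit is read as $1$. It then settles the single round of level $0$, using hardwired words. Finally it applies $\omega'\,\chk$ to every group of every counter and reaches the goal.

There are $2^{O(\ell)}=n^{O(1)}$ tests, and each level has polynomially many wires. So the system can be built in polynomial time. Each group is used at no more than two marking sites, two settling sites, and the opening and closing of the main program. Each use needs boundedly many copies.

\medskip\noindent\emph{Correctness.}
If the machine accepts, the robot follows an accepting computation. It reads every wire truthfully and uses $M_j$ once per call. Every counter is marked exactly once in each of its rounds, so every $\chk$ is open.

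Conversely, take any solution. Call level $j$ \emph{faithful} if $P_j$ is called exactly $2^j$ times, each call uses $M_j$ exactly once (for $j<m$), and each level-$j$ wire is read with the value written. Suppose that levels $0,\dots,j-1$ are faithful. Then $P_j$ is called exactly $2^j$ times. Each call is followed by one settling of level $j$, and these settlings use the correct words $\sigma(0),\dots,\sigma(2^j-1)$ in order. For $j=0$, this holds by construction.

Fix a counter of level $j$. Let $n_\tau$ be the number of times it is marked in round $\tau$, that is, before settling $\tau$ and after any earlier settling. Each of its groups sees exactly the word in Lemma~\ref{lem:schedule}. All these words are legal, so Lemma~\ref{lem:tests} gives $n_\tau=1$ for all $\tau$. For the control counter, this says that each call uses $M_j$ once. Hence every level-$j$ wire is written once and then read once in each round. Having exactly one mark, it is read correctly. So level $j$ is faithful.

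By induction all levels are faithful, and the solution describes an accepting computation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:auditor}]
By Lemma~\ref{lem:short}, we can guess a solution step by step in time $n^{O(\log n)}$ and polynomial space. Lemma~\ref{lem:reduction} gives hardness. For the lower bound on length, apply its construction to a fixed accepting machine with arbitrary $\ell$. The system has $2^{O(\ell)}$ copies, and every solution calls $P_m$ exactly $2^{\ell^2}$ times. The groups have bounded size, so both lower bounds hold for $Z^{(k)}$ once $k$ is large enough. The upper bounds hold for $Z^{(k)}$ because its systems are linked systems.
\end{proof}

\section{General hardness characterization}
\label{sec:general}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Static gadgets are repeatable, so exactly one case applies. Lemmas~\ref{lem:decide} and~\ref{lem:opening} decide which.

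If $G$ is static, a walk is legal exactly when each of its arcs has its label in $B_q$, where $q$ is the initial state of the arc's group. If $c\in B_q$, then $cc^{-1}$ is legal from $q$, so $c^{-1}\in B_q$. The problem is thus undirected connectivity, which is in L \cite{Reingold}.

If $G$ is repeatable but not static, apply Theorem~\ref{thm:algorithm} and Lemma~\ref{lem:phard}.

If $G$ is not repeatable, Lemma~\ref{lem:decide} gives a counterexample of length at most $(2|Q|)^{2|Q|}$. Replace each 2-toggle in an instance from Theorem~\ref{thm:dglr} by the construction of Lemma~\ref{lem:toggle}. This preserves solvability and planarity, and each group has at most $2(2|Q|)^{2|Q|}$ copies. Membership in PSPACE is Lemma~\ref{lem:pspace}.
\end{proof}

A \emph{diode} is a one-state, one-way tunnel. With diodes, the boundary of NP-hardness is easy to locate for all gadgets. The reduction is the standard one with doors that open or close; see, for example, \cite{DHL}.

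\begin{theorem}
\label{thm:diodes}
For any gadget $G$, linked motion planning with $G$ and diodes is NL-complete if $G$ is static, and NP-hard otherwise.
\end{theorem}

\begin{proof}
If $G$ is static, the problem is directed connectivity. Otherwise, take a state $q$ and a shortest word on which legality from $q$ and membership in $B_q^*$ disagree. It has the form $uc$, where $c$ is a move, the word $u$ is legal from $q$, and exactly one of $c$ and $uc$ is legal from $q$.

A copy of $G$ between two diodes forces one prescribed move. Given a 3SAT formula, we build an acyclic network from such edges, with one group in state $q$ for each occurrence of a literal. The robot chooses one of two branches for each variable, and then one of three branches for each clause. A clause branch performs $c$ in the group of its occurrence. If $uc$ is legal, a variable branch performs $u$ for the occurrences it makes true. Otherwise it performs $u$ for those it makes false. In both cases, a clause branch can be crossed exactly when its literal is true.
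\end{proof}

Theorem~\ref{thm:auditor} shows that the NP-hard side of this dichotomy does not split into NP-complete and PSPACE-complete problems, under the assumption on unsatisfiability stated after that theorem.

\section{Open Problems / Conclusion}

Once states can be shared, a single test on corridors decides whether a reversible gadget is tractable. Gadgets with one-way tunnels have a richer range of complexities, even with the same freedom. Several questions are not settled here.
\begin{itemize}
\item How many copies does a non-repeatable reversible gadget need before it becomes PSPACE-complete? Our bound is exponential in the number of states.
\item Is linked motion planning in P or NP-hard for every gadget when diodes are not provided?
\item Can one decide whether a given gadget with diodes and sharing can force exponentially long solutions? Which growth rates occur between $n^{\Theta(\log n)}$ and exponential?
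\item Does repeatability also determine the complexity of linked reconfiguration with reversible gadgets, where the final states are prescribed as in \cite{ADDHL}?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{Doors}
H.~Ani, J.~Bosboom, E.~D. Demaine, J.~Diomidova, D.~Hendrickson, and J.~Lynch.
Walking through doors is hard, even without staircases.
FUN 2020; arXiv:2006.01256.

\bibitem{ADDHL}
H.~Ani, E.~D. Demaine, J.~Diomidova, D.~Hendrickson, and J.~Lynch.
Traversability, reconfiguration, and reachability in the gadget framework.
arXiv:2204.00600, 2022.

\bibitem{Trains}
H.~Ani, E.~D. Demaine, D.~Hendrickson, and J.~Lynch.
Trains, games, and complexity: 0/1/2-player motion planning through input/output gadgets.
arXiv:2005.03192, 2020.

\bibitem{Gizmos}
L.~Chung, E.~D. Demaine, J.~Diomidova, D.~Hendrickson, V.~Hu, H.~Layers, J.~Lynch, and R.~Nag.
Gadgets and gizmos: A formal model of simulation in the gadget framework for motion planning.
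arXiv:2612.10147, 2026.

\bibitem{DGLR}
E.~D. Demaine, I.~Grosof, J.~Lynch, and M.~Rudoy.
Computational complexity of motion planning of a robot through simple gadgets.
FUN 2018; arXiv:1806.03539.

\bibitem{DHHL}
E.~D. Demaine, R.~A. Hearn, D.~Hendrickson, and J.~Lynch.
PSPACE-completeness of reversible deterministic systems.
arXiv:2207.07229, 2022.

\bibitem{DHL}
E.~D. Demaine, D.~Hendrickson, and J.~Lynch.
Toward a general complexity theory of motion planning: Characterizing which gadgets make games hard.
ITCS 2020, 62:1--62:42.

\bibitem{Feder}
T.~Feder.
Fanout limitations on constraint systems.
\emph{Theoretical Computer Science}, 255:281--293, 2001.

\bibitem{Goldschlager}
L.~M. Goldschlager.
The monotone and planar circuit value problems are log space complete for P.
\emph{SIGACT News}, 9(2):25--29, 1977.

\bibitem{Reingold}
O.~Reingold.
Undirected connectivity in log-space.
\emph{Journal of the ACM}, 55(4), 2008.

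\bibitem{Savitch}
W.~J. Savitch.
Relationships between nondeterministic and deterministic tape complexities.
\emph{Journal of Computer and System Sciences}, 4(2):177--192, 1970.

\bibitem{Schaefer}
T.~J. Schaefer.
The complexity of satisfiability problems.
STOC 1978, 216--226.

\bibitem{Shepherdson}
J.~C. Shepherdson.
The reduction of two-way automata to one-way automata.
\emph{IBM Journal of Research and Development}, 3(2):198--200, 1959.

\end{thebibliography}

\end{document}
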